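\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\lam}{\lambda}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Rumor Spreading on Ramanujan Graphs and Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the push model, each informed vertex of a network sends a message to a random neighbor in every round. Fountoulakis and Panagiotou proved that on a random $d$-regular graph, with $d\ge3$ fixed, all $n$ vertices are informed after $C_d\ln n+O((\ln\ln n)^2)$ rounds, where
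$$C_d=\frac1{\ln(2(1-\frac1d))}-\frac1{d\ln(1-\frac1d)}.$$
We show that for $d\ge4$ the graph need not be random. On \emph{every} Ramanujan graph, and from every initial vertex, the broadcast time is $C_d\ln n+O(1)$ with exponential tails, uniformly in $4\le d<n$. No assumption on short cycles is made. If the nontrivial eigenvalues exceed the Ramanujan bound by at most $\delta\le cd$, the error is $O(1+\delta d^{-2}\ln n)$, and for fixed $d$ this is best possible. Degree three is a true exception. The worst broadcast time of nearly Ramanujan cubic graphs is $(3+o(1))\log_2n$, while random cubic graphs need only $C_3\ln n+O(1)\approx 2.979\log_2 n$ rounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Push Model}

A vertex $v$ of a graph $G$ on $n$ vertices knows a rumor. In every round, each vertex that knows the rumor tells it to a neighbor chosen uniformly and independently at random. The \emph{broadcast time} $T=T(G,v)$ is the number of rounds until all vertices know it.

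On the complete graph, Frieze and Grimmett~\cite{FG} showed that $T=(1+o(1))(\log_2n+\ln n)$ with high probability (whp.), that is, with probability $1-o(1)$. Pittel~\cite{Pit} reduced the error to $O(1)$, and Daknama, Panagiotou and Reisser~\cite{DPR2} found the asymptotic distribution. For sparse networks the basic result is due to Fountoulakis and Panagiotou~\cite{FP}: on a uniformly random $d$-regular graph, with $d\ge3$ fixed, whp.
\begin{equation}\label{eq:FP}
|T-C_d\ln n|=O((\ln\ln n)^2),\qquad C_d=\frac1{\ln(2(1-\frac1d))}-\frac1{d\ln(1-\frac1d)}.
\end{equation}
Their proof exposes the graph while the rumor spreads.

For deterministic expanders, the sharp results that we know of require the degree to grow. The estimate $T=(1+o(1))(\log_2n+\ln n)$ was proved in~\cite{FP} for nearly optimal expanders of degree somewhat above $\sqrt n$. Panagiotou, P\'erez-Gim\'enez, Sauerwald and Sun~\cite{PPSS} extended it to almost regular graphs whose nontrivial eigenvalues are $o(d)$; see also~\cite{DPR1}. For the related model of first passage percolation, Dey and Kim~\cite{DK} recently obtained limit laws on expanders of polynomially growing degree. In the other direction, Els\"asser and Sauerwald~\cite{ES} proved a lower bound for all $d$-regular graphs, with $\ln(2-\frac1d)$ in place of the first logarithm in $C_d$.

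\subsection{Our Results}

For a connected $d$-regular graph $G$, let $\lam(G)$ be the largest modulus of an adjacency eigenvalue other than $\pm d$. The graph is \emph{Ramanujan} if $\lam(G)\le2\sqrt{d-1}$. Bipartite graphs are allowed.

\begin{theorem}\label{thm:main}
There are absolute constants $c,K>0$ with the following property. Let $G$ be a connected $d$-regular graph on $n\ge K$ vertices with $d\ge4$, and let $\lam(G)\le2\sqrt{d-1}+\delta$, where $0\le\delta\le cd$. Then for every vertex $v$ and every $r\ge0$,
$$\prob\Big(|T(G,v)-C_d\ln n|>K\frac{\delta}{d^2}\ln n+r\Big)\le Ke^{-cr}.$$
\end{theorem}

In particular, $\ex T=C_d\ln n+O(1)$ and $\mathrm{Var}\,T=O(1)$ on all Ramanujan graphs of degree at least four. The lower bound holds for every $d$-regular graph (Lemma~\ref{lem:lower}), so these graphs are the fastest of their degree, up to an additive constant. For $d\ge\ln n$, the condition $\lam(G)\le cd$ already gives $\ex T=\log_2n+\ln n+O(1)$. This strengthens the results of \cite{FP,PPSS} on regular expanders in both hypothesis and conclusion.

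For fixed $d$, Theorem~\ref{thm:main} gives a bounded error when $\delta=O(1/\ln n)$. This range cannot be enlarged, and the term $\delta\ln n$ has the right order.

\begin{theorem}\label{thm:sharp}
For fixed $d\ge3$ there is $c_d>0$ such that the following holds. If $\delta=\delta(n)\le c_d$ and $\delta\ln n\to\infty$, then for all large even $n$ there are a connected $d$-regular graph $G$ on $n$ vertices with $\lam(G)\le2\sqrt{d-1}+\delta$ and a vertex $v$ such that whp.\ $T(G,v)\ge(C_d+c_d\delta)\ln n$.
\end{theorem}

\subsubsection{Cubic graphs}
Theorem~\ref{thm:main} is false for $d=3$, by a narrow margin. Note that $C_3\ln n=2.979\ldots\log_2n$.

\begin{theorem}\label{thm:cubic}
If $G$ is a connected cubic graph with $\lam(G)\le2\sqrt2+o(1)$, then for every $v$, whp.\ $T(G,v)\le(3+o(1))\log_2n$. For all large even $n$ there are such graphs with $\lam(G)\le2\sqrt2+O((\ln n)^{-4/3})$ and a vertex $v$ such that whp.\ $T(G,v)=(3+o(1))\log_2n$.
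\end{theorem}

These examples are nearly Ramanujan; we do not claim that they satisfy the Ramanujan bound exactly. Random cubic graphs avoid the obstruction, so our estimates also sharpen~\eqref{eq:FP} in its whole range.

\begin{theorem}\label{thm:random}
For fixed $d\ge3$ and a uniformly random $d$-regular graph, $T-C_d\ln n$ is bounded in probability.
\end{theorem}

\subsection{An outline of the analysis}

Throughout the paper we write
$$b=d-1,\qquad p=\frac1d,\qquad q=2(1-p),\qquad \beta=-d\ln(1-p),\qquad\rho=2\sqrt b.$$
Thus $C_d=1/\ln q+1/\beta$, with $4/3\le q<2$ and $1<\beta<1.22$.

On a tree the informed set grows by a factor $q$ per round. On $G$ it loses ground when two branches meet along a cycle. A Ramanujan graph may contain short cycles, but we show that a non-backtracking walk of logarithmic length meets few of them in total (Lemma~\ref{lem:cycles}). Hence the growth phase takes $\log_qn+O(1)$ rounds.

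A vertex whose neighbors are all informed stays uninformed for another round with probability $e^{-\beta}$. The difficulty in the final phase is to rule out larger uninformed regions, for instance around a vertex that is unusually far from $v$. Such regions are reached along rare paths on which the rumor crosses two edges every three rounds. For $d\ge4$ these paths empty the regions at a rate above $\beta$, so isolated vertices decide the broadcast time. For $d=3$ the rate is $1.17\ldots$, just below $\beta=1.21\ldots$.

\section{Concentration inequalities}

Besides the Chernoff bounds and Harris's inequality we use two results. The first concerns self-bounding functions~\cite[Theorem~6.12]{BLM}, which were applied to rumor spreading in~\cite{DPR1}.

\begin{theorem}\label{thm:BLM}
Let $g\ge0$ be a function of finitely many independent random variables. Suppose that for each $i$ there is a function $g_i$, not depending on the $i$th variable, such that $0\le g-g_i\le B$, and that $\sum_i(g-g_i)\le g$. Then $\ex e^{-\vartheta g}\le\exp(-(\vartheta-B\vartheta^2/2)\ex g)$ for all $\vartheta\ge0$.
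\end{theorem}

The second is Janson's inequality in the form proved by Riordan and Warnke~\cite{RW}.

\begin{theorem}\label{thm:Janson}
Let $E_1,\dots,E_k$ be increasing events in a product space $\{0,1\}^N$. Let $\Delta$ be the sum of $\prob(E_i\cap E_j)$ over the ordered pairs for which $i=j$ or $E_i,E_j$ are dependent. Then no $E_i$ occurs with probability at most $\exp(-(\sum_i\prob(E_i))^2/(2\Delta))$.
\end{theorem}

\section{Properties of regular expanders}\label{sec:prop}

In Sections~\ref{sec:prop} and~\ref{sec:analysis}, $G$ is a connected $d$-regular graph on $n\ge n_0$ vertices, with $d\ge3$ and
$$\lam(G)\le\lam:=\rho+\delta,\qquad0\le\delta\le c_0d.$$
Here $c_0$ is small and $n_0$ is large. The letters $c,K$ denote positive absolute constants, which may change from line to line. Define $\mu\ge\sqrt b$ by $\lam=\mu+b/\mu$, and put
$$\eps=\frac\delta{d^2}+\frac1{\ln n},\qquad\theta=(1-p)\Big(1+\frac\mu b\Big).$$
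Since $(\mu-\sqrt b)^2=\delta\mu$, we have $\mu/b\le b^{-1/2}+2\sqrt{c_0}$. If $\delta=0$, then $\theta^2/q=\frac12+\sqrt b/d<0.972$. So for small $c_0$,
\begin{equation}\label{eq:theta}
\theta^2\le0.98\,q\qquad\text{and}\qquad d-\lam\ge d/20.
\end{equation}

\subsection{Non-backtracking walks and expansion}

Let $A$ be the adjacency matrix, and let $A_k(x,y)$ count the non-backtracking walks of length $k$ from $x$ to $y$. The usual three-term recurrence gives $A_k=P_k(A)$, where for $k\ge1$
$$P_k(x)=b^{k/2}\big(2\mathrm T_k(x/\rho)+(1-1/b)\mathrm U_{k-2}(x/\rho)\big).$$
Here $\mathrm T_k,\mathrm U_k$ are the Chebyshev polynomials and $\mathrm U_{-1}=0$. Hence $|P_k|\le P_k(\rho)$ on $[-\rho,\rho]$. On $[-\lam,\lam]$ we have $|P_k|\le(k+1)\mu^k$, and therefore $|P_k'|\le2k^3\mu^{k-1}$ by Markov's inequality for polynomials. Also $|P_k(\pm d)|=db^{k-1}$. Splitting off the eigenvalues $\pm d$, we get for all $k\ge0$
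\begin{equation}\label{eq:split}
A_k=A_k'+A_k'',\qquad\max_{x,y}|A_k'(x,y)|\le3b^k/n,\qquad\|A_k''\|\le(k+1)\mu^k.
\end{equation}

Let $\partial S$ be the set of directed edges from $S$ to its complement. The next lemma collects known facts. Part (b) follows Kahale~\cite{Kah} and Kamber and Kaufman~\cite{KK}, and part (c) follows Lubetzky and Peres~\cite{LuP}.

\begin{lemma}\label{lem:exp}
\begin{itemize}
\item[(a)] $|\partial S|\ge d|S|(n-|S|)/(20n)$ for all $S$.
\item[(b)] Let $2\le|S|\le n/2$. Then $|\partial S|\ge5d/4$, unless $d=3$, $|S|\le5$ and $S$ spans a cycle. In that case $|\partial S|\ge3$.
\item[(c)] If $X$ and $Y$ are at distance more than $k+1$, then $|X||Y|\le(k+1)^2(\mu/b)^{2k}n^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is the standard spectral bound together with~\eqref{eq:theta}. It gives (b) for $|S|\ge50$. For $2\le|S|\le b$ we have $|\partial S|\ge|S|(d+1-|S|)\ge2b\ge5d/4$.

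Let $d\le|S|<50$, and let $\bar d$ be the average degree of $G[S]$. If $\bar d>2$, deleting vertices of degree at most one does not lower the average degree. By~\cite{AHL}, a graph with minimum degree at least two and average degree at least $\bar d$ has at least $(\bar d-1)^k$ non-backtracking walks of length $k$. So~\eqref{eq:split} gives $(\bar d-1)^k\le K(k+1)\mu^k+Kb^k/n$. Taking $k$ to be a large constant, we obtain $\bar d\le1+\sqrt b+0.01$ for small $c_0$ and large $n_0$. Thus $|\partial S|\ge(b-\sqrt b-0.01)|S|$. For $d\ge4$ this is at least $5d/4$. For $d=3$ it exceeds $2$ if $|S|\ge4$ and exceeds $3$ if $|S|\ge6$. Finally, in a cubic graph $|\partial S|\ge3$ if $|S|=3$, and $|\partial S|\ge|S|+2$ if $G[S]$ is a forest. This proves (b).

For (c), the polynomial $(x+d)P_k(x)$ vanishes at $-d$. Hence
$$0=\langle\one_X,(A+dI)A_k\one_Y\rangle\ge2db^k|X||Y|/n-2d(k+1)\mu^k\sqrt{|X||Y|}.\qedhere$$
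\end{proof}

\subsection{Short cycles along a walk}

A \emph{successor} of a directed edge $(x,y)$ is an edge $(y,z)$ with $z\ne x$. The non-backtracking random walk $X_0,X_1,\dots$ moves in each step to a uniformly random successor. Let $\nu_\ell(e)$ be the number of non-backtracking walks of length $\ell$ that begin with a successor of $e$ and end at the head of $e$. Put $\nu_\ell^*=\max\{\nu_\ell-7b^\ell/n,0\}$.

Ab\'ert, Glasner and Vir\'ag~\cite{AGV} and Lyons and Peres~\cite{LyP} showed that short cycles are rare in Ramanujan graphs. We need a summable version, valid from every starting point. Its proof uses a radial test function, as in Nilli's proof~\cite{Nil} of the Alon--Boppana bound.

\begin{lemma}\label{lem:cycles}
For every initial edge $X_0$, every $\ell\ge3$ and all $0\le j_0\le t$,
$$\sum_{j=j_0}^{t-1}\ex\,\nu^*_\ell(X_j)\le K\ell^3d^3\mu^{\ell-3}\Big(\frac1{d(j_0+1)}+\eps t\Big).$$
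\end{lemma}
\begin{proof}
Let $x$ be the head of $e$. Removing the first and last edge of a closed walk and using~\eqref{eq:split}, we get $\nu_\ell(e)\le\langle A\one_x,A_{\ell-2}A\one_x\rangle\le7b^\ell/n+\ell d\mu^{\ell-2}$. So
\begin{equation}\label{eq:pointwise}
\nu^*_\ell(e)\le\ell d^3\mu^{\ell-3}\cdot\mu/d^2.
\end{equation}
If $\lam\ge3\sqrt b$, then $\mu/d^2\le3\eps$. If $\lam<3\sqrt b$ and $\ell^2d^{3/2}\ge\ln n$, then $\mu/d^2\le3\ell^2\eps$. In both cases~\eqref{eq:pointwise} suffices. So assume that $\lam<3\sqrt b$ and $\ell^2d^{3/2}<\ln n$. Then $b^\ell\le\sqrt n$ and $L_0:=\lfloor\frac1{12}\log_bn\rfloor\ge c\ln n/\ln d$. We claim that for $1\le L\le L_0$,
\begin{equation}\label{eq:block}
\sum_{j=L}^{2L}\ex\,\nu_\ell(X_j)\le K\ell^3d^3\mu^{\ell-3}\Big(\frac{d^{-3/2}}L+\eps L\Big).
\end{equation}

Lift $X_0$ to the universal cover $\TT$. Let $\TT_j$ consist of the $b^j$ vertices reached by continuing the lift for $j$ non-backtracking steps. Let $w_j=j/L$ for $0\le j\le L$, $w_j=1$ for $L\le j\le2L$, and $w_j=\max\{3-j/L,0\}$ for $j\ge2L$. Define $f=w_jb^{-j/2}$ on $\TT_j$, and $f=0$ elsewhere. Then $\|f\|^2\le3L$ and
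$$\langle f,(\rho-A_\TT)f\rangle=\frac\rho2\sum_j(w_{j+1}-w_j)^2=\frac\rho L.$$
Put $\Gamma=2\ell^3\mu^{\ell-1}$. The spectrum of $A_\TT$ lies in $[-\rho,\rho]$, where $P_\ell(x)\ge P_\ell(\rho)-\Gamma(\rho-x)$. Hence
\begin{equation}\label{eq:tree}
\langle f,P_\ell(A_\TT)f\rangle\ge P_\ell(\rho)\|f\|^2-\Gamma\rho/L.
\end{equation}
For $x\in G$, let $F(x)$ be the $\ell^2$-norm of $f$ on the fiber over $x$. Then $\|F\|=\|f\|$, and $F$ is supported on at most $b^{3L}\le n^{1/4}$ vertices. As $|P_\ell|\le P_\ell(\rho)+\Gamma\delta$ on $[-\lam,\lam]$,
\begin{equation}\label{eq:graph}
\langle F,A_\ell F\rangle\le\big(P_\ell(\rho)+\Gamma\delta+3b^\ell n^{-3/4}\big)\|f\|^2.
\end{equation}

The left side of~\eqref{eq:graph} minus that of~\eqref{eq:tree} equals
$$\sum_\omega\Big(F(\omega_0)F(\omega_\ell)-\sum_{\tilde\omega}f(\tilde\omega_0)f(\tilde\omega_\ell)\Big),$$
where $\omega$ runs over the non-backtracking walks of length $\ell$ in $G$, and $\tilde\omega$ over the lifts of $\omega$. The lifts match the fibers over $\omega_0$ and $\omega_\ell$ bijectively. So every term is nonnegative by Cauchy--Schwarz, and for closed $\omega$ it equals $\frac12\sum_{\tilde\omega}(f(\tilde\omega_0)-f(\tilde\omega_\ell))^2$. Suppose that $\tilde\omega_0\in\TT_j$ with $L\le j\le2L$, and that $\tilde\omega$ does not begin with the edge to $\TT_{j-1}$. Then $\tilde\omega_\ell\in\TT_{j+\ell}$, so $f(\tilde\omega_0)-f(\tilde\omega_\ell)\ge\frac12b^{-j/2}$. Summing over these lifts of closed walks gives
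$$\frac18\sum_{j=L}^{2L}\ex\,\nu_\ell(X_j)\le\frac{\Gamma\rho}L+3L\Gamma\delta+9Ln^{-1/4}.$$
Since $\mu^2\le9d$, this proves~\eqref{eq:block}.

The term $j=0$ of the lemma, if present, is covered by~\eqref{eq:pointwise}. Cover the remaining times by consecutive intervals $[k,k+L]$ with $L=\min\{k,L_0\}$. For each of them apply~\eqref{eq:block} to the walk started at $X_{k-L}$. The lengths $L$ sum to at most $2t$, and their reciprocals sum to at most $K/(j_0+1)+2t/L_0^2$. As $d^{-3/2}L_0^{-2}\le K\eps$, the lemma follows.
\end{proof}

\section{Analysis of the Push Protocol}\label{sec:analysis}

\subsection{The lower bound}

We let every vertex, informed or not, choose a neighbor in every round, and call the chosen directed edges \emph{open} in that round. Let $I_t$ be the informed set after $t$ rounds. A \emph{token} on a given walk waits until the next edge of the walk is open and then crosses it. In $t$ rounds it crosses $\Bin(t,p)$ edges, unless it reaches the end of the walk.

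\begin{lemma}\label{lem:lower}
Consider any connected $d$-regular graph with $d\ge3$. Let $\psi_k$ be the proportion of self-avoiding walks among the non-backtracking walks of length $k+1$ from $v$. Then for all integers $t,s\ge0$,
\begin{equation}\label{eq:lower}
\ex|I_{t+1}\setminus I_t|\le q^t\,\ex\,\psi_{\Bin(t,1/2)},\qquad\prob(T\le t+s)\le\frac2n\big(\ex|I_t|+e^{\beta s}\big).
\end{equation}
Consequently $\ex|I_t|\le3q^t$, and $\prob(T\le C_d\ln n-r)\le Ke^{-cr}$ for all $r\ge0$.
\end{lemma}
\begin{proof}
Let $(x,y)\in\partial I_t$. Extend by $y$ a path along which $x$ was first informed. The result is a self-avoiding walk, of length $k+1$ say, on which the token has crossed exactly $k$ edges at time $t$. So
$$\ex|\partial I_t|\le\sum_kdb^k\psi_k\binom tkp^k(1-p)^{t-k}=dq^t\,\ex\,\psi_{\Bin(t,1/2)},$$
which gives the first inequality.

A vertex is chosen by no neighbor during $s$ given rounds with probability $e^{-\beta s}$. These events are pairwise negatively correlated, as $1-2p\le(1-p)^2$. If $|I_t|\le n/2$, Chebyshev's inequality shows that all vertices are informed $s$ rounds later with probability at most $2e^{\beta s}/n$. Markov's inequality for $|I_t|$ now gives the second inequality.

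For the last claim we may assume $r\le C_d\ln n$. Take the least integers $t,s\ge0$ with $t\ge\log_qn-r/2$ and $s\ge\beta^{-1}\ln n-r/2$.
\end{proof}

\subsection{An auxiliary process}

For the upper bound, let each directed edge be open in each round \emph{independently} with probability $p$. Let $I_t^S$ be the set informed after $t$ rounds of this process, starting from the set $S$. The proof of Lemma~\ref{lem:lower} still gives $\ex|I_t^{\{x\}}|\le3q^t$. Put
$$h_t(S,D)=\prob(I^S_t\cap D=\emptyset).$$
This is nonincreasing in $t$, $S$ and $D$. Reversing time and all edges shows that $h_t(S,D)=h_t(D,S)$, so the Markov property can be used in either argument.

Given the current set $S$, the vertices outside $S$ join independently, and the expected number that join is at least $|\partial S|/(2d)$. By Lemma~\ref{lem:exp}(a) and the Chernoff bound,
\begin{equation}\label{eq:crude}
\prob\big(|I_1^S|<(1+c)|S|\big)\le e^{-c|S|}\qquad\text{if }|S|\le0.99n.
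\end{equation}

We identify an undirected edge with its set of endpoints and write $\bar h_t(e)=\avg_fh_t(e,f)$, where the average is over all edges $f$ of $G$. The next lemma uses the duality between pushing and pulling; compare~\cite{Sau}.

\begin{lemma}\label{lem:reduce}
In the push model,
$$\prob(T>t+1)\le n\avg_{e\ni v}\Big(e^{-\beta t}+\sum_{j=0}^{t-1}e^{-\beta j}\,\bar h_{t-1-j}(e)\Big).$$
\end{lemma}
\begin{proof}
After one round the informed set is a uniformly random edge $e\ni v$. Fix a vertex $y$. Going backwards from round $t+1$, follow the set $D$ of vertices from which the rumor would reach $y$ in time. In each step a vertex with $k$ neighbors in $D$ joins with probability $kp$, independently of the others. In the auxiliary process this probability is $1-(1-p)^k\le kp$. By a monotone coupling, $y\notin I_{t+1}$ has conditional probability at most $h_t(\{y\},e)$.

The auxiliary process from $y$ stays at $\{y\}$ for $j$ rounds with probability $e^{-\beta j}$. When it first grows, a uniformly random new vertex is a uniformly random neighbor of $y$. Hence
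$$h_t(\{y\},e)\le e^{-\beta t}+\sum_{j=0}^{t-1}e^{-\beta j}\avg_{f\ni y}h_{t-1-j}(f,e).$$
Summing over $y$ completes the proof.
\end{proof}

Our goal is thus to show that $\bar h_t(e)$ decays at a rate above $\beta$ from time about $\log_qn$ on. The following quantities will govern this rate:
$$\Lambda=\ln\frac{4d^3}{27b},\qquad\tau=\frac3\Lambda,\qquad\kappa=\frac{2\ln b}\Lambda-1,\qquad\chi=\tau-\frac\kappa{\ln q}=\frac{\ln(32/27)}{\Lambda\ln q}.$$
Since $27b^2\le4d^3\le27b^3$, we have $0\le\kappa\le1$. The number $\chi$ decreases with $d$. It equals $0.852\ldots$ for $d=3$ and is below $0.37$ for $d\ge4$. Set
$$\gamma=1.2\beta\quad\text{if }d\ge4,\qquad\gamma=1/\chi=1.17\ldots\quad\text{if }d=3.$$
In both cases $\gamma\chi\le1$.

\subsection{The preliminary phase}

Call an edge \emph{special} if $d=3$ and it lies within distance $4$ of a cycle of length at most $5$. Let $\D_m(f)$ be the family of sets $D\supseteq f$ with $|D|\ge m$ that lie within distance $K_0\ln m$ of the edge $f$. Here $K_0$ is a large absolute constant.

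\begin{lemma}\label{lem:start}
For every edge $f$ and every integer $2\le m\le n/2+1$ there is a stopping time $\sigma$ such that $I^f_\sigma$ contains a member of $\D_m(f)$ and $\ex e^{\gamma\sigma}\le m^K$. If $f$ is not special, then $\ex e^{1.2\beta\sigma}\le m^K$.
\end{lemma}
\begin{proof}
Start with $D=f$. In each round consider adding to $D$ all heads of open edges of $\partial D$. Accept this change only if it multiplies $|D|$ by at least $1+c$, and stop once $|D|\ge m$. At most $K\ln m$ changes are accepted. Hence $D$ is connected and stays within distance $K\ln m$ of $f$.

If $|D|$ exceeds a suitable constant, a round is rejected with probability at most $e^{-2}$, by~\eqref{eq:crude}. For smaller $D$ and small $c$, a round is rejected only if no edge of $\partial D$ is open, which has probability $e^{-\beta|\partial D|/d}$. By Lemma~\ref{lem:exp}(b) this is at most $e^{-1.25\beta}$ if $f$ is not special, and at most $e^{-\beta}$ if it is. So $\sigma$ is dominated by a sum of at most $K\ln m$ independent geometric variables with that failure probability. Both claims follow, because $\gamma<\beta$ when $d=3$.
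\end{proof}

\subsection{The Middle Phase}

We first show that every set grows at the rate of the tree in expectation. Write $\phi_t(S)=\ex|I_t^S|$.

\begin{lemma}\label{lem:mean}
There is an absolute constant $c_1>0$ such that $\phi_t(S)\ge c_1|S|q^t$ whenever $t\le c_1/\eps$ and $|S|q^t\le c_1n$.
\end{lemma}
\begin{proof}
Let $a$ be a small and $K_1$ a large absolute constant, and put $j_0=\lfloor K_1/d\rfloor$. Let $S'$ be the set of vertices within distance $j_0$ of $S$. Each vertex of $S'$ lies in $I_{j_0}^S$ with probability at least $p^{j_0}$. Conditioning on the later rounds gives $\phi_{t+j_0}(S)\ge p^{j_0}\phi_t(S')$. Since $j_0$ and $p^{-j_0}$ are bounded by absolute constants, it suffices to prove $\phi_t(S')\ge a|S|q^t/2$ when $\eps t$ and $|S|q^t/n$ are small enough.

\smallskip
\emph{A branching process.} Let $\vec S$ be the set of the $d|S|$ directed edges with tail in $S$. Independently put a particle on each of them with probability $a$, and move each particle by $j_0$ steps of the non-backtracking random walk. This is the configuration at time $0$. In every round each particle independently stays with probability $1-p$, and otherwise is replaced by $b$ particles, one on each successor of its edge.

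Let $Q$ be the transition matrix of the non-backtracking random walk. The mean matrix of the process is $M=(1-p)(I+Q)$, and the mean configuration at time $s$ is the row vector $\xi_s=a\one_{\vec S}Q^{j_0}M^s$. Its total mass is $ad|S|q^s$. Let $Y_s$ be the number of ordered pairs of distinct particles that occupy the same edge at time $s$.

At times $0,1,\dots$ in turn, keep only one of the remaining particles on each occupied edge, and discard the others with their descendants. Let $N_s$ particles remain at time $s$. They occupy distinct edges, so we may let each of them branch exactly when its edge is open. Their tails then lie in $I_s^{S'}$, and so $N_s\le d|I_s^{S'}|$. At most $Y_s$ particles are newly discarded at time $s$. Therefore
\begin{equation}\label{eq:loss}
q^{-t}d\,\phi_t(S')\ge ad|S|-\sum_{s=0}^tq^{-s}\ex Y_s.
\end{equation}

\emph{Pairs with different initial ancestors.} These contribute at most $\|\xi_s\|^2$ to $\ex Y_s$. The value of $\one_{\vec S}Q^i$ at an edge with tail $x$ is at most $b^{-i}(A_i\one_S)(x)$. Moreover, $Q$ is doubly stochastic and so does not increase the $\ell^2$-norm. Expanding $M^s$ and using~\eqref{eq:split}, we get
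$$\|\xi_s\|\le a\sqrt{d|S|}\,\big((s+1)\theta^s+3q^s\sqrt{|S|/n}\big).$$
By~\eqref{eq:theta} and $|S|q^t\le n$, these pairs contribute at most $Ka^2d|S|$ to the sum in~\eqref{eq:loss}.

\smallskip
\emph{Pairs with a common ancestor.} Suppose that the last common ancestor sits on $e$ at time $j$ and branches in the next round. Let $s=j+1+r$. The expected number of such pairs in $Y_s$ is
\begin{equation}\label{eq:pairs}
\xi_j(e)\,p\,(1-p)^{2r}\sum_{i,i'}\binom ri\binom r{i'}b^{-i-i'}W_{i,i'}(e).
\end{equation}
Here $W_{i,i'}(e)$ counts the pairs of non-backtracking walks of lengths $i+1$ and $i'+1$ that begin with different successors of $e$ and end with the same edge.

Remove from such a pair its longest common final part, which has $u\ge1$ edges. The first remainder, followed by the reverse of the second, is a non-backtracking closed walk of length $\ell=i+i'+2-2u\ge3$. It is counted by $\nu_\ell(e)$, after reversal if the first remainder is empty. The removed part can be chosen in at most $b^u$ ways. So, with $k=i+i'$,
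$$W_{i,i'}(e)\le\sum_{\ell=3}^kb^{1+(k-\ell)/2}\,\nu_\ell(e)\le\frac{Kb^{k+1}}n+\sum_{\ell=3}^kb^{1+(k-\ell)/2}\,\nu^*_\ell(e).$$

The first term contributes at most $K\xi_j(e)q^{2r}/n$ to~\eqref{eq:pairs}. Multiplying by $q^{-s}$ and summing over $e$ and $j+r<t$ gives at most $Kad|S|q^t/n$.

For the second term, note that $\sum_{j<t}q^{-j}M^j\le2\sum_{i<t}Q^i$ entrywise, because $\sum_j\prob(\Bin(j,\frac12)=i)=2$. Lemma~\ref{lem:cycles} therefore gives
$$\sum_{j<t}q^{-j}\langle\xi_j,\nu_\ell^*\rangle\le Kad|S|\,\zeta\,\ell^3d^3\mu^{\ell-3},\qquad\zeta:=\frac1{d(j_0+1)}+\eps(t+j_0).$$
We use $\sqrt b\le\mu$ and $\binom{2r}k\le(2r)^3\binom{2r}{k-3}$. The contribution of the second term to the sum in~\eqref{eq:loss} is then at most
$$Kad|S|\zeta\sum_{r\ge0}\frac{(1-p)^{2r}}{q^r}\sum_{k\ge3}\binom{2r}kk^4\Big(\frac\mu b\Big)^{k-3}\le Kad|S|\zeta\sum_{r\ge0}(2r)^7\Big(\frac{\theta^2}q\Big)^r.$$
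The last series is bounded by~\eqref{eq:theta}.

Altogether, the sum in~\eqref{eq:loss} is at most $Kad|S|(a+q^t/n+\zeta)$. Choose first $a$ small and $K_1$ large, and then $c_0$, $1/n_0$, $\eps t$ and $|S|q^t/n$ small. The sum is then at most $ad|S|/2$, as required.
\end{proof}

\begin{proposition}\label{prop:growth}
There is an absolute constant $K_2$ such that, if $1\le N\le0.99n$ and $t\ge\log_qN+K_2\eps\ln n$, then $\prob(|I_t^S|<N)\le Ke^{-c|S|}$ for every $S$.
\end{proposition}
\begin{proof}
We first show that for all $S$ and $t$,
\begin{equation}\label{eq:conc}
\prob\big(|I_t^S|\le\phi_t(S)/2\big)\le\exp\big(-\phi_t(S)q^{-t}/72\big).
\end{equation}
Consider the martingale $Z_s=\phi_{t-s}(I^S_s)$. Given $I_s^S$, the variable $Z_{s+1}$ is a function of the independent indicators that the other vertices join. Removing a new vertex from $I_{s+1}^S$ lowers $Z_{s+1}$ by the expected number of vertices that are reached from this vertex only. Each such loss is at most $B_s=3q^{t-s-1}$, and the losses sum to at most $Z_{s+1}$. So Theorem~\ref{thm:BLM} applies in each round. Take $\vartheta=q^{-t}/18$. Since $\sum_sB_s\le9q^t$, backward induction gives $\ex e^{-\vartheta Z_t}\le e^{-3\vartheta Z_0/4}$. Markov's inequality yields~\eqref{eq:conc}.

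Let $L=\lfloor c_1/\eps\rfloor$, which we may assume to be large, and let $N'=\min\{N,c_1^2n/4\}$. While the current set $S'$ has fewer than $N'$ vertices, let $t'$ be the least integer with $c_1|S'|q^{t'}/2\ge N'$, and run a block of $t''=\min\{t',L\}$ rounds. By Lemma~\ref{lem:mean} and~\eqref{eq:conc}, the block multiplies the size by at least $c_1q^{t''}/2$, except with probability $e^{-c|S'|}$.

As long as no block fails, every block but the last at least doubles the size. So the total failure probability is at most $Ke^{-c|S|}$. There are at most $1+K(\ln n)/L\le K\eps\ln n$ blocks, and each takes at most $K$ rounds more than growth at rate $q$ would. If $N'<N$, we finish in $K$ further rounds by~\eqref{eq:crude}.
\end{proof}

From now on, let $t_0=\lceil\log_qn+K_2\eps\ln n\rceil$.

\subsection{The Final Phase}

For large degrees, expansion alone removes the uninformed edges quickly enough.

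\begin{lemma}\label{lem:large}
There is an absolute constant $d_0$ such that, if $d>d_0$ and $|F|\ge0.99n$, then $\avg_fh_t(F,f)\le Ke^{-1.8\beta t}$ for all $t$.
\end{lemma}
\begin{proof}
Let $U_t$ be the complement of $I_t^F$. Let $H_t$ be the set of vertices of $U_t$ with at least $d/10$ neighbors in $U_t$. The sets $H_t$ decrease and have size at most $n/100$. The component of $A\one_{H_t}$ in the eigenspaces of $\pm d$ has entries at most $d/50$, and the remainder has norm at most $\lam\sqrt{|H_t|}$. So at most $K(\lam/d)^2|H_t|$ vertices have $d/20$ or more neighbors in $H_t$.

Any other vertex of $H_t$ belongs to $H_{t+5}$ only if at least $d/20$ of its neighbors in $U_t\setminus H_t$ receive nothing from $I_t^F$ for five rounds. Each of these neighbors does so independently with probability at most $e^{-4.5}<1/40$. By the Chernoff bound, for large $d_0$ and small $c_0$,
$$\ex|H_{t+5}|\le\big(K(\lam/d)^2+e^{-cd}\big)\ex|H_t|\le e^{-15}\,\ex|H_t|.$$
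Thus $\ex|H_t|\le Kne^{-3t}$. Let $u_t$ be the expected number of edges inside $U_t$. An edge inside $U_t\setminus H_t$ lies inside $U_{t+1}$ with probability at most $e^{-1.8\beta}$. Hence $u_{t+1}\le e^{-1.8\beta}u_t+Kdne^{-3t}$, and so $u_t\le Kdne^{-1.8\beta t}$.
\end{proof}

For bounded degrees we use fast paths. In the rest of this section $\eta\in(0,1/2)$ is a parameter. We take $c_0$ small and $n_0$ large in terms of $\eta$, and $K_\eta$ denotes constants that depend on $\eta$ only. Constants written as $K$ do not depend on $\eta$.

\begin{lemma}\label{lem:meet}
Let $d\le d_0$ and $u\ge0$. If $|X|\ge ne^{-u}$, $|F|\ge ne^{-\kappa u}/2$ and $t\ge(\tau+\eta)u+K_\eta$, then
$$h_t(F,X)\le\exp\big(-ne^{-(1+\eta)u}/K_\eta\big).$$
\end{lemma}
\begin{proof}
Fix $\zeta>0$ with $(1+\zeta)^2<1+\eta$ and $\zeta\tau\le\eta$. For every integer $r\ge1$,
$$\pi:=\prob\big(\Bin(3r,p)\ge2r\big)\ge\binom{3r}{r}p^{2r}(1-p)^r\ge\frac{e^{-\Lambda r}}{3r+1}.$$
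So we may fix $r=r(\eta)$ with $\pi\ge e^{-(1+\zeta)\Lambda r}$.

If $c_0$ is small in terms of $\zeta$, Lemma~\ref{lem:exp}(c) shows that all but $n/4$ vertices lie within distance $(1+\zeta)x/\ln b+K_\eta$ of any set of size at least $ne^{-x}/2$, for all $x\ge0$. Hence there are integers $1\le J'\le J$ with
$$2rJ\le\frac{(1+\zeta)u}{\ln b}+K_\eta,\qquad2rJ'\le\frac{(1+\zeta)\kappa u}{\ln b}+K_\eta,$$
and a set $Z$ of at least $n/2$ vertices, each within distance $2rJ$ of $X$ and within distance $2rJ'$ of $F$. As $1+\kappa=2\ln b/\Lambda$, we have
\begin{equation}\label{eq:JJ}
3r(J+J')\le(\tau+\eta)u+K_\eta,\qquad\max\{b^{2rJ},\pi^{-J-J'}\}\le K_\eta e^{(1+\zeta)^2u}.
\end{equation}

For each $z\in Z$ fix a walk of exactly $2rJ'$ steps from $F$ to $z$, followed by a walk of exactly $2rJ$ steps from $z$ to $X$. To make this possible, add a loop at every vertex, open in each round independently with probability $p$. Loops do not affect $h_t$. Cut the walk into segments of $2r$ steps, and allot consecutive periods of $3r$ rounds to the segments in order. Let $E_z$ be the event that every segment is traversed by a token during its own period. This event is increasing and has probability $\pi^{J+J'}$. It implies that $X$ is reached from $F$ within $3r(J+J')$ rounds.

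Number the segments $1,2,\dots$ on each side of $z$, moving away from $z$. The events $E_z$ and $E_{z'}$ are independent unless two segments with the same side and number share a vertex. Let $j$ be the least such number. Given $z$ and $j$, the vertex $z'$ lies within distance $2rj$ of one of at most $4r+2$ vertices. So there are at most $K_\eta b^{2rj}$ choices for $z'$. Different periods are independent, and the segments numbered below $j$ do not interact. Therefore
$$\prob(E_z\cap E_{z'})\le\prob(E_z)^2\,\pi^{-(J-j+1)-\max\{J'-j+1,0\}}.$$
In the notation of Theorem~\ref{thm:Janson},
$$\frac\Delta{(\sum_z\prob(E_z))^2}\le\frac{K_\eta}n\sum_{j=1}^Jb^{2rj}\pi^{-(J-j)-\max\{J'-j,0\}}\le\frac{K_\eta J}n\max\{b^{2rJ},\pi^{-J-J'}\}.$$
The last step holds because the logarithm of the summand is convex in $j\in[0,J]$. Theorem~\ref{thm:Janson} and~\eqref{eq:JJ} complete the proof.
\end{proof}

\begin{lemma}\label{lem:join}
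For all $d\ge3$, all integers $2\le m\le n/2$ and $w\ge0$, and all $S$ with $|S|\ge m$,
$$\avg_f\max_{D\in\D_m(f)}h_{t_0+w}(S,D)\le K_\eta\Big(m^Ke^{-(\gamma-\eta)w}+\exp\big(-me^{-\eta w}/K_\eta\big)\Big).$$
\end{lemma}
\begin{proof}
For $d>d_0$ this follows from Proposition~\ref{prop:growth} with $N=0.99n$ and Lemma~\ref{lem:large}, since $D\supseteq f$.

Let $d\le d_0$. As $\gamma\chi\le1$, there is $\eta'>0$, depending only on $\eta$, with $(\chi+\eta')(\gamma-\eta)\le1$ and $\eta'\gamma\le\eta$. Let $K'$ be the constant of Lemma~\ref{lem:meet} for $\eta'$. We may assume that $w\ge K'+2$. Put
$$u=\min\{(\gamma-\eta)(w-K'-2),\,\ln(n/m)\},\quad t_1=\Big\lceil t_0-\frac{\kappa u}{\ln q}\Big\rceil,\quad t_2=\lceil(\tau+\eta')u+K'\rceil.$$
Then $t_1+t_2\le t_0+(\chi+\eta')u+K'+2\le t_0+w$. By Proposition~\ref{prop:growth}, the set $F=I_{t_1}^S$ has at least $ne^{-\kappa u}/2$ vertices, except with probability $Ke^{-cm}$. Fix such an $F$. Call an edge $f$ \emph{bad} if some $D\in\D_m(f)$ satisfies
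$$h_{t_2}(F,D)>\exp\big(-me^{-\eta'u}/(2K')\big).$$

Let $j=\lceil ne^{-u}/m\rceil$, so that $j\le2ne^{-u}/m$. Suppose that $j$ bad edges have disjoint $K_0\ln m$-neighborhoods, and let $X$ be the union of their sets $D$. Then $|X|\ge ne^{-u}$, and Harris's inequality gives
$$h_{t_2}(F,X)\ge\prod_Dh_{t_2}(F,D)>\exp\big(-ne^{-(1+\eta')u}/K'\big).$$
This contradicts Lemma~\ref{lem:meet}. Since $d\le d_0$, each such neighborhood meets at most $m^K$ others. So there are at most $(j-1)m^K$ bad edges. If $u=\ln(n/m)$ there are none. Otherwise their proportion is at most $m^Ke^{-u}\le K_\eta m^Ke^{-(\gamma-\eta)w}$. As $\eta'u\le\eta w$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:edges}
For every edge $e$ and every integer $s\ge0$, we have $\bar h_{t_0+s}(e)\le K_\eta e^{-(\gamma-K\eta)s}$.
\end{proposition}
\begin{proof}
Let $s\ge1$ and $m=\min\{\lceil e^{2\eta s}\rceil,\lfloor n/2\rfloor+1\}$. Apply Lemma~\ref{lem:start} to independent processes started from $e$ and from $f$. This gives stopping times $\sigma,\sigma'$ and sets $S\in\D_m(e)$ and $D\in\D_m(f)$. We have $\prob(\sigma+\sigma'>s)\le m^Ke^{-\gamma s}$. If $m>n/2$, then $S$ and $D$ intersect, and this probability bounds $h_{t_0+s}(e,f)$.

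Otherwise, the Markov property in both arguments gives
$$h_{t_0+s}(e,f)\le m^Ke^{-\gamma s}+\sum_{i+j\le s}\prob(\sigma'=j)\,\ex\Big[\one_{\sigma=i}\max_{D\in\D_m(f)}h_{t_0+s-i-j}(S,D)\Big].$$
Both $\prob(\sigma=j)$ and $\prob(\sigma'=j)$ are at most $m^Ke^{-\gamma j}$, uniformly in $f$. Averaging over $f$ and using Lemma~\ref{lem:join}, we obtain
$$\bar h_{t_0+s}(e)\le K_\eta s^2m^K\Big(e^{-(\gamma-\eta)s}+\exp\big(-e^{\eta s}/K_\eta\big)\Big).$$
Since $m\le2e^{2\eta s}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:lower}. For $d\ge4$ we have $\gamma=1.2\beta$, so we can fix an absolute $\eta$ with $\gamma-K\eta\ge1.1\beta$. We insert Proposition~\ref{prop:edges} into Lemma~\ref{lem:reduce}, using $\bar h_t\le1$ for $t<t_0$. This gives
$$\prob(T>t_0+s+1)\le Kne^{-\beta s}.$$
Take $s=\lceil\beta^{-1}\ln n+r\rceil$, and note that $t_0\le\log_qn+K\delta d^{-2}\ln n+K$.
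\end{proof}

\section{Slow expanders and cubic graphs: proofs of Theorems~\ref{thm:sharp}--\ref{thm:random}}

In this section $d$ is fixed, and constants may depend on $d$. We use a theorem of Huang and Yau~\cite{HY}: whp., all eigenvalues of a random $d$-regular graph on $n$ vertices, except the largest, have modulus at most $\rho+n^{-c}$.

\subsection{Planting a subgraph}

Attaching trees to distant parts of an expander is an idea of Alon, Ganguly and Srivastava~\cite{AGS}. We control the spectrum by the IMS localization formula from the theory of Schr\"odinger operators. For a graph $\Gamma$ of maximum degree at most $d$, let $\widehat\Gamma$ be the $d$-regular graph obtained by attaching infinite trees to $\Gamma$. Let $\|\widehat\Gamma\|$ be the norm of its adjacency operator. Put $L=\lceil(\ln n)^{2/3}\rceil$.

\begin{lemma}\label{lem:plant}
Let $n$ be large and even. Let $\Gamma$ be a connected graph of maximum degree at most $d$ that is not $d$-regular and has $m\le nb^{-4L}$ vertices. Then some $d$-regular graph $G$ on $n$ vertices contains two disjoint induced copies of $\Gamma$, and all its eigenvalues except the largest have modulus at most $\max\{\rho,\|\widehat\Gamma\|\}+O(L^{-2})$.
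\end{lemma}
\begin{proof}
In a random $d$-regular graph, the expected number of edges whose $L$-neighborhood contains a cycle is $n^{o(1)}$. So there is a $d$-regular graph $H$ on $n-2m$ vertices that satisfies the bound of Huang and Yau and has only $n^{o(1)}$ such edges. Greedily select $dm$ other edges at mutual distance at least $2L+2$.

Add two copies of $\Gamma$, and let $W$ be the union of their vertex sets. For each vertex $u$ of $\Gamma$, repeat the following $d-\deg_\Gamma(u)$ times: delete a selected edge $xx'$, and join $x$ and $x'$ to the first and second copy of $u$ respectively. The result is $G$. The set $W'$ of vertices within distance $L$ of $W$ induces a subgraph of two copies of $\widehat\Gamma$, and $|W'|\le Knb^{-3L}$.

Let $f\perp\one$ be a unit vector. Put $\alpha(x)=\frac\pi2\min\{1,\max\{\mathrm{dist}(x,W)-1,0\}/L\}$, $f_1=f\cos\alpha$ and $f_2=f\sin\alpha$. Then
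$$\langle f,Af\rangle-\sum_{i=1}^2\langle f_i,Af_i\rangle=\sum_{x\sim x'}f(x)f(x')\big(1-\cos(\alpha(x)-\alpha(x'))\big)=O(L^{-2}).$$
The function $f_1$ is supported on $W'$, so $|\langle f_1,Af_1\rangle|\le\|\widehat\Gamma\|\|f_1\|^2$. The function $f_2$ vanishes on $W$ and its neighbors, so its quadratic form is the same in $G$ and in $H$. Moreover $\langle f_2,\one\rangle^2=\langle f,\one-\sin\alpha\rangle^2\le|W'|$. Hence $|\langle f_2,Af_2\rangle|\le\rho\|f_2\|^2+O(L^{-2})$. As $\|f_1\|^2+\|f_2\|^2=1$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We plant a tree with a sparse set of triangles. For an integer $R\ge1$, define $\Gamma$ as follows.
\begin{itemize}
\item The root $v$ has $d$ children of type $0$.
\item A vertex of type $i<R$ has one child of type $i+1$ and $b-1$ children of type $0$.
\item A vertex of type $R$ has $b-2$ children of type $0$ and two adjacent children of type $*$.
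\item A vertex of type $*$ has $b-1$ children of type $0$.
\end{itemize}
We keep the generations up to $k=\lfloor\frac12\log_bn\rfloor$. In $\widehat\Gamma$, all added vertices get type $0$.

To bound $\|\widehat\Gamma\|$, let $y=b^{1/2}+b^{-1/2}>2$ and $\varphi_i=b^{-i/2}+Cb^{i/2-R}$, where $C$ is a constant. Put $g_0=b^{-1/2}$, $g_*=1/(y-1)$ and $g_i=\varphi_i/\varphi_{i-1}$ for $1\le i\le R$. All these numbers are at least $g_0$. Let $f(v)=1$, and let the value of $f$ at a child of type $i$ be $g_i$ times the value at its parent. At the root, $Af/f=y\le\rho$. Since $\rho=y+(b-1)g_0$, at the other vertices $Af/f-\rho$ is at most
\begin{align*}
&g_1-g_0\le Cb^{1/2-R}&&\text{for type }0,\\
&1/g_i+g_{i+1}-y=0&&\text{for type }1\le i<R,\\
&1/g_*+1-y=0&&\text{for type }*,\\
&1/g_R-g_0+2g_*-y&&\text{for type }R.
\end{align*}
The last expression is negative for large $C=C(d)$, because $2g_*<2<y$ and $1/g_R=(b^{1/2}+Cb^{-1/2})/(1+C)$ tends to $g_0$. By the Schur test, $\|\widehat\Gamma\|\le\rho+Cb^{1/2-R}$. Choose the least $R$ with $Cb^{1/2-R}\le\delta/2$. Then $b^{-R}\ge c\delta$. As $L^{-2}=o(\delta)$, Lemma~\ref{lem:plant} gives a connected graph $G$ with $\lam(G)\le\rho+\delta$.

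Next we count self-avoiding walks of length at most $k$ from $v$. Cut such a walk at its vertices of type $0$. The pieces between consecutive cuts have the generating function
$$\Phi(z)=(b-1)\sum_{i=1}^Rz^i+z^R\big((b-2)z+2(b-1)(z^2+z^3)\big).$$
We have $\Phi(1/b)=1-2b^{-R-3}$, and $\Phi'$ is bounded on $[0,3/4]$ uniformly in $R$. So $\Phi(z)\le1$ at $z=(1+c\delta)/b$. By induction, at most $z^{-j}$ concatenations of pieces have total length $j$. There are at most two unfinished pieces of each length. It follows that $\psi_j\le K(1+c\delta)^{-j}$ for $j<k$.

Since $\psi_j$ is nonincreasing, $\ex\,\psi_{\Bin(t,1/2)}\le Kn^{-c\delta}$ for all $t\ge4k$. Also $q^{4k}\le n^{1-c}$, because $q^2<b$. By~\eqref{eq:lower}, $\ex|I_t|\le Kn^{1-c}+Kq^tn^{-c\delta}$ for all $t$. Now apply the second inequality in~\eqref{eq:lower} with $t=\lceil\log_qn+2c'\delta\ln n\rceil$ and $s=\lceil(\beta^{-1}-c'\delta)\ln n\rceil$. For small $c'>0$ its right side tends to zero.
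\end{proof}

\subsection{Cubic graphs}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $d=3$ and $\delta=o(1)$. Then $t_0=(1+o(1))\log_qn$ and $\gamma=1/\chi<\beta$. For each fixed small $\eta$, Proposition~\ref{prop:edges} and Lemma~\ref{lem:reduce} give $\prob(T>t_0+s+1)\le K_\eta ne^{-(\gamma-K\eta)s}$. So whp.\ $T\le(1/\ln q+\chi+o(1))\ln n$. As $\kappa=1$ and $\Lambda=\ln2$, we have $1/\ln q+\chi=\tau=3/\ln2$. This proves the upper bound.

For the example, apply Lemma~\ref{lem:plant} to the ball of radius $k=\lfloor\log_2n\rfloor-4L-2$ in the cubic tree. Then $\lam(G)\le2\sqrt2+O((\ln n)^{-4/3})$, and the centers $v,y$ of the two balls are at distance at least $2k=(2-o(1))\log_2n$. If $y\in I_t$, then the token on some path from $v$ to $y$ reaches $y$ within $t$ rounds. We have $\prob(\Bin(t,\frac13)\ge j)\le2^t4^{-j}$ and $\mu=\sqrt2+o(1)$. So by~\eqref{eq:split},
$$\prob(y\in I_t)\le2^t\sum_{j\ge2k}\Big(\frac{3\cdot2^j}n+(j+1)\mu^j\Big)4^{-j}=2^tn^{-3+o(1)}.$$
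Hence whp.\ $T\ge(3-o(1))\log_2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
For $d\ge4$, combine Theorem~\ref{thm:main} with~\cite{HY}. Let $d=3$. The lower bound is Lemma~\ref{lem:lower}. For the upper bound we replace Lemma~\ref{lem:join} by the collision argument that is standard for first passage percolation on random graphs~\cite{BHH}.

We use the configuration model, in which the $3n$ half-edges are paired uniformly at random. The result is simple with probability bounded away from zero, and is then uniformly distributed~\cite[Chapter~9]{JLR}. Let $\mathcal G$ be the event that the graph is simple and connected, has $\lam(G)\le\rho+1/\ln n$, and has at most $\ln n$ special edges, none of which contains $v$. Given simplicity, $\mathcal G$ holds whp., by~\cite{HY} and a first moment bound. On $\mathcal G$ we take $\delta=1/\ln n$, so $t_0=\log_qn+O(1)$.

Let $2\le s\le\ln^2n$, $m=s^2$ and $N=\sqrt{mn}$. Fix a half-edge at $v$ and an arbitrary half-edge, and let $e$ and $f$ be the edges containing them. Run independent auxiliary processes from $e$ and $f$ until the first times $T_e$ and $T_f$ at which they have at least $N$ vertices. Call the resulting sets $S$ and $D$. For each graph in $\mathcal G$,
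$$h_{t_0+s}(e,f)\le\prob(T_e+T_f\ge t_0+s)+\ex\,h_1(S,D).$$
Note that $2\log_qN=\log_qn+O(\ln s)$. By Lemma~\ref{lem:start} and Proposition~\ref{prop:growth}, the first term is at most $Ke^{-1.1\beta s}$ if $f$ is not special, and at most $Ke^{-s}$ if it is.

We bound the second term on average over the graph. Expose $e$ and $f$, and then reveal the partner of a half-edge only when one of the two processes sends the rumor through it. If $S$ and $D$ are disjoint, then no edge leaving $S$ or $D$ has been revealed. Both sets have size between $N$ and $4N$. So on $\mathcal G$ each of them has at least $cN$ unpaired half-edges, by Lemma~\ref{lem:exp}(a).

Given any history with this many unpaired half-edges, the remaining pairing is uniform. Pair $\lfloor cN/2\rfloor$ half-edges of $S$ one at a time. Each has conditional probability at least $c'N/n$ of being paired into $D$ and being open in the next round. Hence $\ex[\one_{\mathcal G}h_1(S,D)]\le Ke^{-c''m}$. Averaging over $f$ gives
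$$\ex\big[\one_{\mathcal G}\,\bar h_{t_0+s}(e)\big]\le Ke^{-1.1\beta s}+K\frac{\ln n}ne^{-s}.$$
By Lemma~\ref{lem:reduce}, $\prob(\mathcal G,\,T>t_0+s+1)\le Kne^{-\beta s}+Ke^{-s}\ln n$. For $s=\lceil\beta^{-1}\ln n+r\rceil$ with $r$ fixed, this is at most $Ke^{-\beta r}+o(1)$.
\end{proof}

\end{document}
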